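\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\projdim}{projdim}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Kdim}{Kdim}
\DeclareMathOperator{\ad}{ad}

\begin{document}

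\title[The Brown--Goodearl Conjecture for PI weak Hopf algebras]
{The Brown--Goodearl Conjecture for PI weak Hopf algebras, and a general criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a noetherian weak Hopf algebra satisfying a polynomial identity is affine and has finite self-injective dimension. The proof rests on a criterion that is valid for all noetherian weak Hopf algebras. The criterion also settles the Brown--Goodearl Conjecture for those that are fully bounded, have normal separation, or are module-finite over an Artin--Schelter regular algebra.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The following two questions go back to Brown and Goodearl \cite{BG, Br1}, and are together known as the Brown--Goodearl Conjecture.
\[
\textit{Must a noetherian Hopf algebra be of finite injective dimension over itself?}
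\]
\[
\textit{Must it even be Artin--Schelter (AS) Gorenstein?}
\]
Wu and Zhang \cite{WZ} gave positive answers for affine noetherian Hopf algebras satisfying a polynomial identity (PI). Very recently Huang, Tang, Wang and Zhang \cite{HTWZ} removed the word ``affine'' by showing that it is automatic. Their proof uses Sciandra's theorem \cite{Sc} that the antipode of a noetherian Hopf algebra is bijective. Beyond the PI case, positive answers are known for a number of concrete families, and for Hopf algebras with a filtration whose associated graded ring is connected, noetherian and has enough normal elements \cite{LWZ}. Brown's report \cite[Theorem 3.3]{Br2} has a list.

Less is known about weak Hopf algebras. These are closed under direct sums, so the most one can expect is a direct sum of AS Gorenstein algebras. Rogalski, Won and Zhang \cite[Theorem 0.3]{RWZ1} obtained such a decomposition for weak Hopf algebras that are finite modules over an affine center, and refined it under the same assumption in \cite{RWZ2}. Their proof uses a residue complex and completion at maximal ideals of the center. However, even an affine noetherian PI Hopf algebra can fail to be finite over its center \cite[Section 3.2]{Br2}, and the affine PI case is posed as a problem in \cite[Question 8.1]{RWZ1}.

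We solve this problem, and we do so without assuming that the weak Hopf algebra is affine. As in \cite{RWZ1}, part of the argument needs only a tensor product of modules.

\begin{hypothesis}
\label{hyp:mon}
Each of the categories of left and of right modules over the algebra $A$ carries a monoidal product $\ot$, bilinear on morphisms and exact in both variables, for which every finite-dimensional module has a finite-dimensional left dual.
\end{hypothesis}

This is \cite[Hypothesis 0.2]{RWZ1}. We have made explicit the finiteness of the duals, which is used there through \cite[Corollary 6.7]{RWZ1}. The hypothesis holds for weak Hopf algebras and for quasi-bialgebras with antipode \cite[Section 7]{RWZ1}. Here is our first main result.

\begin{theorem}
\label{thm:PI}
Let $A$ be a noetherian PI algebra over a field $\kk$.
\begin{enumerate}
\item[(1)] If $A$ is affine and satisfies Hypothesis~\ref{hyp:mon}, then $\injdim A<\infty$. Each indecomposable summand $A'$ of $A$ is AS Gorenstein, Auslander Gorenstein, Cohen--Macaulay and homogeneous, with $\GKdim A'=\injdim A'$.
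\item[(2)] If $A$ is a weak Hopf algebra, then $A$ is affine, so part (1) applies. Moreover, its antipode is bijective, and $A$ is a finite direct sum of homogeneous AS Gorenstein weak Hopf algebras of distinct dimensions.
\end{enumerate}
\end{theorem}

For PI algebras, part (2) answers all three questions of \cite[Section 8]{RWZ1}, as well as the weak Hopf part of \cite[Question 4.5]{HTWZ}.

Our second main result involves no polynomial identity. For a noetherian algebra $A$, let $n(A)$ be the least $n$ such that $\Ext^n(V,A)\neq0$ for some finite-dimensional left or right $A$-module $V$, with $n(A)=\infty$ if there is none. Consider the following weak form of the existence of a homological integral.
\begin{enumerate}
\item[(I)] The number $n=n(A)$ is finite, and for some finite-dimensional left or right $A$-module $V$, the module $\Ext^n(V,A)$ has a nonzero finite-dimensional submodule.
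\end{enumerate}

\begin{theorem}
\label{thm:crit}
Let $H$ be a noetherian weak Hopf algebra.
\begin{enumerate}
\item[(1)] $H$ is a finite direct sum of AS Gorenstein algebras if and only if {\rm (I)} holds for every indecomposable summand of $H$ that has a nonzero finite-dimensional module.
\item[(2)] If $H$ is a Hopf algebra, then $n(H)$ is the smaller of the grades of the left and right trivial modules, and $H$ is AS Gorenstein if and only if it satisfies {\rm (I)}.
\end{enumerate}
\end{theorem}

The closest earlier criterion is \cite[Lemma 3.2]{BZ}; see also \cite[Lemma 2.4(ii)]{Br2}. There, finite injective dimension is assumed. In Theorem~\ref{thm:crit} it is a conclusion, and this allows us to apply the criterion to classes defined by ring theory alone.

\begin{hypothesis}
\label{hyp:ring}
The algebra $A$ is noetherian and satisfies one of the following.
\begin{enumerate}
\item[(a)] $A$ has normal separation: for all primes $P\subsetneq P'$, the ideal $P'/P$ contains a nonzero normal element of $A/P$.
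\item[(b)] $A$ is fully bounded: each essential one-sided ideal of a prime factor of $A$ contains a nonzero ideal.
\item[(c)] There is an algebra map $R\to A$, with $R$ noetherian and AS regular, that makes $A$ a finitely generated $R$-module on each side.
\end{enumerate}
\end{hypothesis}

\begin{theorem}
\label{thm:classes}
A weak Hopf algebra satisfying Hypothesis~\ref{hyp:ring} has finite injective dimension and is a finite direct sum of AS Gorenstein algebras. A Hopf algebra satisfying Hypothesis~\ref{hyp:ring} is AS Gorenstein.
\end{theorem}

Noetherian PI algebras satisfy both (a) and (b). The algebras of \cite{RWZ1} satisfy (c) with $R$ a polynomial ring, but $R$ may equally be the enveloping algebra of a finite-dimensional Lie algebra, and the map need not respect any coproduct. To our knowledge, all three cases of Theorem~\ref{thm:classes} are new even for Hopf algebras. We do not settle the conjecture for arbitrary noetherian Hopf algebras.

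We also record two consequences of Theorem~\ref{thm:PI}.

\begin{corollary}
\label{cor:QF}
Let $A$ be as in either part of Theorem~\ref{thm:PI}. Then the classical quotient ring of $A$ exists and is quasi-Frobenius. If the global dimension of $A$ is finite, then its indecomposable summands are prime.
\end{corollary}

The idea of the proof is that the first nonvanishing module $\Ext^n(V,A)$ always embeds in a module of projective dimension at most $n$. The tensor product spreads this property from one finite-dimensional module to all others, and then to the injective modules. Two ingredients come from group cohomology. A hypothesis like (I) appears in Farrell's work on groups of type (FP) \cite{Fa}. The device of tensoring with a module of finite projective dimension that contains the trivial module is used in \cite{CK, BDT}.

Section~\ref{sec:pre} collects definitions and quoted results, and Section~\ref{sec:lem} contains three homological lemmas. In Section~\ref{sec:ring} we derive (I) from Hypothesis~\ref{hyp:ring}, and in Section~\ref{sec:mon} we derive the AS Gorenstein property from (I). Section~\ref{sec:PI} treats PI weak Hopf algebras; the proof of affineness there adapts the strategy of \cite{HTWZ}. The results above are assembled in Section~\ref{sec:proofs}, and Section~\ref{sec:q} lists what remains open.

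\section{Preliminaries}
\label{sec:pre}

Algebras are over an arbitrary field $\kk$, and noetherian means left and right noetherian. Modules are left modules unless stated otherwise, and right modules are modules over $A^{op}$. An ideal is \emph{cofinite} if it has finite codimension. A \emph{summand} of an algebra $A$ is an algebra $eA$ with $e$ a central idempotent. A noetherian algebra is the direct sum of its finitely many indecomposable summands.

\begin{definition}
Let $A$ be noetherian. The \emph{grade} of a module $M$ is $j(M)=\inf\{i\mid \Ext^i_A(M,A)\ne0\}$. Each condition below is imposed on both sides.
\begin{enumerate}
\item[(1)] $A$ is \emph{AS Gorenstein} of dimension $n$ if $\injdim A=n<\infty$ and, for all finite-dimensional $V$, the space $\Ext^i_A(V,A)$ is zero for $i\neq n$ and finite-dimensional for $i=n$. It is \emph{AS regular} if its global dimension is finite as well.
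\item[(2)] $A$ is \emph{Auslander Gorenstein} if $\injdim A<\infty$ and $j(N)\geq i$ whenever $N$ is a submodule of $\Ext^i_A(M,A)$ with $M$ finitely generated.
\item[(3)] $A$ is \emph{Cohen--Macaulay} if $j(M)+\GKdim M=\GKdim A<\infty$ for all finitely generated $M\neq0$.
\item[(4)] $A$ is \emph{homogeneous} if all its nonzero one-sided ideals have Gelfand--Kirillov dimension $\GKdim A$.
\end{enumerate}
\end{definition}

Part (1) is \cite[Definition 1.3]{RWZ1}. For an algebra without nonzero finite-dimensional modules, it asks only for finite injective dimension.

Suppose that $A$ is noetherian and has finite injective dimension on both sides. Then the two dimensions agree \cite{Za}. If $M$ is finitely generated and $\Ext^i_A(M,A)=0$ for $i\neq n$, the double Ext spectral sequence \cite[(0-2)]{ASZ} gives
\begin{equation}
\label{eq:bidual}\tag{E1.1.1}
M\cong\Ext^n_{A^{op}}(\Ext^n_A(M,A),A).
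\end{equation}
In particular, a nonzero finite-dimensional module over an AS Gorenstein algebra of dimension $n$ has grade exactly $n$.

\begin{lemma}
\label{lem:SZ}
Let $A$ be affine, noetherian and PI. Then its simple modules are finite-dimensional. If $A$ is AS Gorenstein of dimension $n$, then it is Auslander Gorenstein, Cohen--Macaulay and homogeneous, and $\GKdim A=n$.
\end{lemma}

\begin{proof}
The first claim is \cite[Theorem 13.10.3]{MR}. In the AS Gorenstein case we therefore have $\Ext^n(V,A)\neq0$ for every simple module $V$. By \cite[Theorem 1.3]{SZ}, a noetherian PI ring of injective dimension $n$ with this property is Auslander Gorenstein and satisfies $j(M)+\Kdim M=\Kdim A$ for finitely generated $M\neq0$. Here $\Kdim M=\GKdim M$ by \cite[Lemma 1.2(3)]{WZ}. The last two claims follow on taking $M$ to be a one-sided ideal and a simple module, respectively.
\end{proof}

For the axioms of a weak Hopf algebra $(H,\Delta,\epsilon,S)$ see \cite{BNS} or \cite[Section 5]{RWZ1}. We write $\Delta(h)=h_1\otimes h_2$. The antipode $S$ is an algebra antihomomorphism, not assumed bijective, with $S(h_1)h_2S(h_3)=S(h)$. The maps
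\[
\epsilon_t(h)=\epsilon(1_1h)1_2=h_1S(h_2),\qquad
\epsilon_s(h)=1_1\epsilon(h1_2)=S(h_1)h_2
\]
are projections onto finite-dimensional semisimple subalgebras $H_t$ and $H_s$, and $S(H_t)=H_s$. We use the following identities from \cite[Section 2]{BNS}, whose proofs do not need $\dim H<\infty$:
\begin{gather}
\epsilon_t(gh)=\epsilon_t(g\epsilon_t(h)),\qquad \epsilon_t(h_1)h_2=h,
\label{eq:w1}\tag{E1.2.1}\\
h_1\otimes\epsilon_t(h_2)=1_1h\otimes1_2,\qquad
h_1\otimes\epsilon_s(h_2)=h1_1\otimes S(1_2).
\label{eq:w2}\tag{E1.2.2}
\end{gather}
The monoidal product of $H$-modules is $M\ot N=\Delta(1)(M\otimes N)$. Its unit object is the finite-dimensional module $\one=H_t$, and the left dual of a finite-dimensional module is its dual vector space. Right modules are handled by the weak Hopf algebra $H^{op,cop}$. See \cite[Section 7]{RWZ1}.

The next result is used only for Theorem~\ref{thm:PI}(2).

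\begin{theorem}[\cite{RWZ2}]
\label{thm:RWZ2}
A noetherian weak Hopf algebra that is AS Gorenstein has a bijective antipode.
\end{theorem}

\section{Some homological lemmas}
\label{sec:lem}

In this section $A$ is any noetherian algebra.

\begin{lemma}
\label{lem:embed}
Let $M$ be a left and $N$ a right $A$-module, both finitely generated and of grade at least $n$.
\begin{enumerate}
\item[(1)] $\Ext^n_A(M,A)$ embeds in a right module of projective dimension at most $n$.
\item[(2)] $\Hom_{A^{op}}(N,\Ext^n_A(M,A))\cong\Hom_A(M,\Ext^n_{A^{op}}(N,A))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take resolutions $P_\bullet\to M$ and $Q_\bullet\to N$ by finitely generated projectives, and put $P^i=\Hom_A(P_i,A)$.

(1) The complex $0\to P^0\to\dots\to P^n$ is a projective resolution of the cokernel of $P^{n-1}\to P^n$. This cokernel contains $\Ext^n_A(M,A)$.

(2) Consider the first quadrant double complex
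\[
\Hom_{A^{op}}(Q_\bullet,\Hom_A(P_\bullet,A))\cong
\Hom_A(P_\bullet,\Hom_{A^{op}}(Q_\bullet,A)).
\]
By the assumption on grades, its two spectral sequences identify its $n$th total cohomology with the two spaces in the statement.
\end{proof}

If $I$ is an injective left module and $N$ is a finitely generated right module, then resolving $N$ by finitely generated projectives gives
\begin{equation}
\label{eq:tor}\tag{E2.1.1}
\Tor_i^A(N,I)\cong\Hom_A(\Ext^i_{A^{op}}(N,A),I).
\end{equation}

\begin{lemma}
\label{lem:injdim}
Let $I$ be an injective cogenerator for left $A$-modules. If every finitely generated submodule of $I$ embeds in a module of projective dimension at most $n$, then $\injdim A_A\leq n$.
\end{lemma}

\begin{proof}
Let $N$ be a finitely generated right module. Let $X\subseteq I$ be finitely generated, and embed $X$ in $C$ with $\projdim C\leq n$. Since $I$ is injective, the inclusion $X\to I$ factors through $C$. It therefore induces zero on $\Tor_{n+1}^A(N,-)$. Taking the direct limit over $X$ gives $\Tor^A_{n+1}(N,I)=0$. As $I$ is a cogenerator, \eqref{eq:tor} yields $\Ext^{n+1}_{A^{op}}(N,A)=0$.
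\end{proof}

Say that a module $M$ \emph{satisfies $\chi$ over $A$} if $\Ext^i_A(V,M)$ is finite-dimensional for all $i$ and all finite-dimensional $V$. Finite-dimensional modules satisfy $\chi$. The property passes to direct summands, and from two terms of a short exact sequence to the third. The next lemma, like case (a) of Proposition~\ref{prop:chi}, is an ungraded version of an argument of Artin and Zhang \cite[Section 8]{AZ}.

\begin{lemma}
\label{lem:change}
Let $R\to A$ be a map of noetherian algebras with $A_R$ finitely generated, and let $M$ be an $A$-module.
\begin{enumerate}
\item[(1)] $M$ satisfies $\chi$ over $A$ if and only if it does so over $R$.
\item[(2)] If $\Ext^*_A(V,M)=0$ for all finite-dimensional $A$-modules $V$, then $\Ext^*_R(W,M)=0$ for all finite-dimensional $R$-modules $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $W$ is finite-dimensional, then so is each $\Tor^R_q(A,W)$. The spectral sequence
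\[
E_2^{pq}=\Ext^p_A(\Tor^R_q(A,W),M)\Longrightarrow\Ext_R^{p+q}(W,M)
\]
gives (2) and the forward implication of (1).

Suppose that $M$ satisfies $\chi$ over $R$. Assume inductively that $\Ext^i_A(-,M)$ takes finite-dimensional values on finite-dimensional modules for $i<p$. Let $W$ be a finite-dimensional $A$-module. The term $E_\infty^{p0}$ is finite-dimensional, and so are the sources of the finitely many differentials that arrive at the position $(p,0)$. Hence $E_2^{p0}=\Ext^p_A(A\otimes_RW,M)$ is finite-dimensional. Let $K$ be the kernel of the surjection $A\otimes_RW\to W$. The exact sequence
\[
\Ext^{p-1}_A(K,M)\to\Ext^p_A(W,M)\to\Ext^p_A(A\otimes_RW,M)
\]
completes the induction.
\end{proof}

\section{Algebras satisfying (I)}
\label{sec:ring}

No tensor structure is used in this section. Each case of Hypothesis~\ref{hyp:ring} is left-right symmetric and passes to factor rings. Noetherian PI rings satisfy (a) and (b) by \cite[13.6.4 and 13.6.6]{MR}.

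Assume (a) or (b), and let $B=A/P$ be an infinite-dimensional prime factor of $A$. Let $\cC$ be the set of nonzero normal elements of $B$ in case (a), and the set of regular elements of $B$ in case (b). In either case $\cC$ is an Ore set of regular elements. Write $B_\cC$ for the localization.

\begin{lemma}
\label{lem:ore}
With this notation, the following hold on both sides.
\begin{enumerate}
\item[(1)] Every cofinite ideal of $B$ meets $\cC$.
\item[(2)] If $c\in\cC$, then $Bc$ contains a nonzero ideal. Hence finitely generated $\cC$-torsion $B$-modules are unfaithful.
\item[(3)] Let $Y$ be a $B_\cC$-module. Then $\Ext^*_A(V,Y)=0$ and $\Tor_*^A(W,Y)=0$ for all finite-dimensional modules ${}_AV$ and $W_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A proper cofinite ideal contains a product of cofinite primes. These primes are nonzero, so each of them meets $\cC$.

(2) In case (a), $Bc$ is an ideal. In case (b), it is an essential left ideal. If $cm=0$, then an ideal contained in $Bc$ kills $Bm$. The second claim follows because $B$ is prime.

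(3) The $B$-modules $\Tor^A_q(B,V)$ and $\Tor_q^A(W,B)$ are finite-dimensional, so they are $\cC$-torsion by (1). Localizing gives $\Tor^A_q(B_\cC,V)=0=\Tor^A_q(W,B_\cC)$ for all $q$. Now apply the change of rings spectral sequences for $A\to B_\cC$.
\end{proof}

The next lemma belongs to Jategaonkar's theory of the second layer condition \cite{Ja}. We include a direct proof.

\begin{lemma}
\label{lem:hull}
Assume Hypothesis~\ref{hyp:ring}(a) or (b). Then the injective hull of a finite-dimensional left or right $A$-module is a union of finite-dimensional submodules.
\end{lemma}

\begin{proof}
Let $M$ be a finitely generated right module whose largest finite-dimensional submodule $W$ is essential. Suppose $M\neq W$. Shrinking $M$, we may assume that all nonzero submodules of $N=M/W$ have the same annihilator $P$, which is then prime. Since $N$ is infinite-dimensional, so is $B=A/P$. By Lemma~\ref{lem:ore}(2), $N$ is $\cC$-torsionfree.

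Let $J$ be the annihilator of $W$. The bimodule $P/PJ$ is finite-dimensional, so $J'P\subseteq PJ$ for some cofinite ideal $J'$. Put $M'=MJ'$. Then $M'P\subseteq MPJ=0$, so $M'$ is a $B$-module. Also $M'\not\subseteq W$, because $M/M'$ is finite-dimensional.

Choose $c\in\cC$ that kills $M'\cap W$, and a nonzero ideal $\fa\subseteq Bc$. If $m\in M'$ and $mc\in W$, then $m\in W$, and so $mc=0$. Thus the submodule $M'\fa\subseteq M'c$ meets $W$ trivially and must be zero. But then $\fa$ kills the nonzero submodule $(M'+W)/W$ of $N$, a contradiction.
\end{proof}

The next two proofs choose a counterexample $M$ whose annihilator $P$ is maximal. In both, the desired property is closed under extensions, and this forces $P$ to be prime. Indeed, if $\fa\fb\subseteq P$ with $\fa,\fb\supsetneq P$, then $\fb M$ and $M/\fb M$ have larger annihilators.

\begin{proposition}
\label{prop:chi}
Assume Hypothesis~\ref{hyp:ring}. Then every finitely generated left or right $A$-module satisfies $\chi$.
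\end{proposition}

\begin{proof}
In case (c), let $d$ be the dimension of $R$. Dualizing a finite projective resolution of a finite-dimensional $R$-module $W$ gives
\begin{equation}
\label{eq:PD}\tag{E3.3.1}
\Ext^i_R(W,M)\cong\Tor^R_{d-i}(\Ext^d_R(W,R),M).
\end{equation}
This is finite-dimensional when $M$ is finitely generated, and Lemma~\ref{lem:change}(1) applies.

In cases (a) and (b), let $M$ be a finitely generated counterexample with maximal annihilator $P$. Then $B=A/P$ is prime and infinite-dimensional. By Lemma~\ref{lem:change}(1) we may assume $A=B$. Now all finitely generated unfaithful modules satisfy $\chi$. By Lemma~\ref{lem:ore}(2) we may also assume that $M$ is $\cC$-torsionfree. Let $V$ be finite-dimensional.

(a) Choose $x\in\cC$ with $xV=0$, and define an automorphism $\sigma$ of $B$ by $bx=x\sigma(b)$. Then $\sigma(x)=x$. For a module $Y$, let $Y^\sigma$ be $Y$ with $b$ acting as $\sigma(b)$. Multiplication by $x$ is a natural homomorphism $\lambda_Y:Y^\sigma\to Y$, and its composite with any homomorphism $V\to Y^\sigma$ is zero. If $I^\bullet$ is an injective resolution of $M$, then $(I^\bullet)^\sigma$ is one of $M^\sigma$, and $\lambda_{I^\bullet}$ lifts $\lambda_M$. Hence $\lambda_M$ induces zero on $\Ext^i_B(V,-)$. The exact sequence
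\[
0\to M^\sigma\to M\to M/xM\to0
\]
now embeds $\Ext^i_B(V,M)$ in $\Ext^i_B(V,M/xM)$. The latter is finite-dimensional because $M/xM$ is unfaithful. So $M$ satisfies $\chi$, a contradiction.

(b) Let $Q=B_\cC$. By Lemma~\ref{lem:ore}(2), $Q$ is the directed union of the sub-bimodules $L_\fa=\{q\in Q\mid\fa q\subseteq B\}$, where $\fa$ runs over the nonzero ideals. Given $\fa$, choose a regular element $c\in\fa$, a nonzero ideal $\fb\subseteq cB$, and a regular element $c'\in\fb$. Then $L_\fa c'\subseteq c^{-1}\fb\subseteq B$. Hence $L_\fa/B$ is a finitely generated unfaithful left module, and it satisfies $\chi$. Lemma~\ref{lem:ore}(3) gives isomorphisms of right $B$-modules
\[
\Ext^i_B(V,B)\cong\Ext^{i-1}_B(V,Q/B)\cong\varinjlim\Ext^{i-1}_B(V,L_\fa/B).
\]
The first module is finitely generated, and the last is a direct limit of finite-dimensional modules. So they are finite-dimensional, and $B$ satisfies $\chi$. Since $Q$ is simple artinian, $Q\otimes_BM^{\oplus r}$ is free for some $r\geq1$. Then $M^{\oplus r}$ has a free submodule with torsion quotient. Thus $M^{\oplus r}$ and $M$ satisfy $\chi$, a contradiction.
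\end{proof}

\begin{proposition}
\label{prop:I}
Assume Hypothesis~\ref{hyp:ring}. If $A$ has a nonzero finite-dimensional module, then $A$ satisfies {\rm (I)}.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:chi}, it is enough to prove $n(A)<\infty$. Suppose that $n(A)=\infty$, and fix a nonzero finite-dimensional right $A$-module $U$.

In case (c), \eqref{eq:bidual} gives $U\cong\Ext^d_R(W,R)$ for a finite-dimensional $R$-module $W$. By \eqref{eq:PD}, $\Ext^d_R(W,A)\cong U\otimes_RA$, which maps onto $U$. This contradicts Lemma~\ref{lem:change}(2).

In cases (a) and (b), let $E$ be the injective hull of $U$. Call a left module $M$ \emph{acyclic} if $\Tor^A_i(E,M)=0$ for all $i\geq0$. Finite-dimensional modules are acyclic by the opposite form of \eqref{eq:tor}, and directed unions of acyclic modules are acyclic. The module $A$ is not acyclic, so we can choose a module $M$ that is not acyclic and whose annihilator $P$ is maximal. Then $B=A/P$ is prime and infinite-dimensional.

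The kernel and cokernel of $M\to B_\cC\otimes_BM$ are directed unions of unfaithful $B$-modules by Lemma~\ref{lem:ore}(2), so they are acyclic. The module $B_\cC\otimes_BM$ is acyclic by Lemmas~\ref{lem:ore}(3) and~\ref{lem:hull}. Hence $M$ is acyclic, a contradiction.
\end{proof}

\section{Monoidal categories and injective dimension}
\label{sec:mon}

Let $A$ be a noetherian algebra satisfying Hypothesis~\ref{hyp:mon}, and let $\one$ be the unit object. If $V$ is finite-dimensional with left dual $V^*$, then $-\ot V$ is left adjoint to $-\ot V^*$ \cite[Proposition 2.10.8]{EGNO}. Both functors are exact. Therefore, as in \cite[Lemmas 6.4 and 6.5]{RWZ1}, the functor $-\ot V$ preserves projectives and
\begin{equation}
\label{eq:adj}\tag{E4.0.1}
\Ext^i_A(M\ot V,N)\cong\Ext^i_A(M,N\ot V^*).
\end{equation}
For weak Hopf algebras, the statement about projectives extends to all modules by a standard computation.

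\begin{lemma}
\label{lem:proj}
Let $X$ be any module over a weak Hopf algebra $H$. Then $H\ot X$ is a direct summand of a free module of rank $\dim X$. Consequently $\projdim(C\ot X)\leq\projdim C$ for every module $C$.
\end{lemma}

\begin{proof}
Let $H$ act on the first factor of $H\otimes X$. Define $\pi:H\otimes X\to H\ot X$ by $\pi(h\otimes x)=h_1\otimes h_2x$. Let $\iota:H\ot X\to H\otimes X$ be the restriction of $h\otimes x\mapsto h_1\otimes S(h_2)x$. Clearly $\pi$ is $H$-linear. So is $\iota$, because \eqref{eq:w2} gives
\[
g_1h_1\otimes S(g_2h_2)g_3x=g1_1h_1\otimes S(h_2)S(1_2)x=gh_1\otimes S(h_2)x.
\]
Finally $h_1\otimes h_2S(h_3)x=\Delta(1)(h\otimes x)$ by \eqref{eq:w2}, so $\pi\iota$ is the identity. The consequence holds because $-\ot X$ is exact and preserves direct sums.
\end{proof}

The first half of the next proof is modeled on \cite[Proposition 1.17]{DM}.

\begin{lemma}
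\label{lem:unit}
Suppose that all simple subquotients of $\one$ are finite-dimensional. Let $A'$ be an indecomposable summand of $A$, and let $U$ be a nonzero finite-dimensional $A'$-module. Then every $A'$-module $X$ embeds in $U\ot U^*\ot X$.
\end{lemma}

\begin{proof}
We first show that $\one$ is semisimple. Let $N\subseteq\one$ be finitely generated, and let $K$ be a maximal submodule of $N$. Put $L=\one/K$ and $T=N/K\subseteq L$. The composite of the surjection $K\ot\one\to K\ot L$ and the injection $K\ot L\to\one\ot L$ is identified with the zero map $K\to\one\to L$. Thus $K\ot L=0$. In the same way $L\ot K=0$, and so $T\ot K=0$.

Let $Y$ be the image of a homomorphism $Z\ot T\to K$, where $Z$ is any module. Then $Y\ot K=0$ and $Y\ot L=0$. Since $0\to Y\ot K\to Y\to Y\ot L\to0$ is exact, $Y=0$. By adjunction, $K\ot T^*=0$. Now \eqref{eq:adj} gives
\[
\Ext^1_A(T,K)\cong\Ext^1_A(\one,K\ot T^*)=0.
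\]
So every maximal submodule of $N$ has a simple complement, and none can contain the socle of $N$. Hence $N$ is semisimple, and so is $\one$.

It follows that the kernel $K_0$ of the coevaluation $\one\to U\ot U^*$ is a direct summand of $\one$. A projection onto $K_0$ induces an idempotent endomorphism of the identity functor $\one\ot-$. This is multiplication by a central idempotent $e\in A$. By exactness, for every module $X$ the kernel of $X\to U\ot U^*\ot X$ is $K_0\ot X=eX$. For $X=U$ this map is split injective by the definition of a dual, so $eU=0$. Since $A'$ is indecomposable, $eA'=0$, and the claim follows.
\end{proof}

The following theorem is the central step of the paper.

\begin{theorem}
\label{thm:key}
Let $A'$ be a summand of $A$ that satisfies {\rm (I)}. Assume one of the following:
\begin{enumerate}
\item[(i)] $A$ is a weak Hopf algebra and $A'$ is indecomposable;
\item[(ii)] $A$ is a Hopf algebra and $A'=A$;
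\item[(iii)] $A$ is affine and PI, and $A'$ is indecomposable.
\end{enumerate}
Then $A'$ is AS Gorenstein of dimension $n=n(A')$.
\end{theorem}

\begin{proof}
The conclusion of Lemma~\ref{lem:unit} holds on both sides in all three cases. In case (i), $\one$ is finite-dimensional. In case (iii), all simple modules are. In case (ii), the coevaluation $\kk\to U\otimes U^*$ is already injective.

Write $M^\dagger=\Ext^n(M,A')$ for a left or right $A'$-module $M$. By (I) and symmetry, we may assume that there are finite-dimensional modules ${}_{A'}V$ and $W_{A'}$ with $0\neq W\subseteq V^\dagger$. Both have grade at least $n$. By Lemma~\ref{lem:embed}(2) there is a nonzero map $V\to W^\dagger$; let $U$ be its image. By Lemma~\ref{lem:embed}(1), each of $U$ and $W$ embeds in a module of projective dimension at most $n$.

\emph{Step 1: $A'$ has injective dimension $n$ on both sides.}
Let $U\subseteq C$ with $\projdim C\leq n$. Let $I$ be the direct sum of the injective hulls of the simple $A'$-modules. It is an injective cogenerator over $A'$. For a finitely generated submodule $X\subseteq I$, we have embeddings
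\[
X\longrightarrow U\ot U^*\ot X\longrightarrow C\ot U^*\ot X.
\]
The last module has projective dimension at most $n$ over $A$. In cases (i) and (ii) this is Lemma~\ref{lem:proj}. In case (iii), $X$ is finite-dimensional by Lemmas~\ref{lem:SZ} and~\ref{lem:hull}, so the exact functors $-\ot U^*$ and $-\ot X$ both preserve projectives.

Multiplying by the identity element of $A'$, we see that $X$ embeds in an $A'$-module of projective dimension at most $n$. By Lemma~\ref{lem:injdim}, the right injective dimension of $A'$ is at most $n$. The same argument with $W$ in place of $U$ bounds the left injective dimension. Both equal $n$, since $V^\dagger$ and $W^\dagger$ are nonzero.

By Step 1 and the definition of $n$, we have $\Ext^i(X,A')=0$ for all $i\neq n$ and all finite-dimensional left or right $A'$-modules $X$. In particular $X^{\dagger\dagger}\cong X$ by \eqref{eq:bidual}.

\emph{Step 2: $X^\dagger$ is finite-dimensional for all such $X$.}
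In case (iii) this is Proposition~\ref{prop:chi}, so assume (i) or (ii). By Step 1, the functor $\Ext^n(-,A')$ takes injections of $A$-modules to surjections. Hence $W^\dagger$ is a quotient of $V^{\dagger\dagger}\cong V$ and is finite-dimensional.

A finite-dimensional right $A'$-module $X$ embeds in $W\ot Y$, where $Y=W^*\ot X$ is finite-dimensional. So $X^\dagger$ is a quotient of
\[
\Ext^n_{A^{op}}(W\ot Y,A')\cong\Ext^n_{A^{op}}(W,A'\ot Y^*).
\]
By Lemma~\ref{lem:proj}, $A'\ot Y^*$ is finitely generated and projective. Since $\Ext^n_{A^{op}}(W,A)=W^\dagger$ is finite-dimensional, so is the displayed space. For left modules, repeat the argument with $W^\dagger$ in place of $W$, using $W^{\dagger\dagger}\cong W$.
\end{proof}

\begin{corollary}
\label{cor:sum}
Let $H$ be a noetherian weak Hopf algebra. Suppose that {\rm (I)} holds for each indecomposable summand that has a nonzero finite-dimensional module. Then all indecomposable summands of $H$ are AS Gorenstein. In particular, this is so if $H$ satisfies Hypothesis~\ref{hyp:ring}.
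\end{corollary}

\begin{proof}
The summands with a nonzero finite-dimensional module are covered by Theorem~\ref{thm:key}. The module $\one$ is a direct sum of finite-dimensional modules over these summands. By \eqref{eq:bidual} and Lemma~\ref{lem:embed}(1), it embeds in a module $C$ of finite projective dimension $m$. Every $H$-module $X$ then embeds in $C\ot X$, which has projective dimension at most $m$. By Lemma~\ref{lem:injdim} and symmetry, $H$ has finite injective dimension on both sides. This is all that the remaining summands require. The last claim follows from Proposition~\ref{prop:I}.
\end{proof}

\section{PI weak Hopf algebras}
\label{sec:PI}

Throughout this section $H$ is a noetherian PI weak Hopf algebra. By Corollary~\ref{cor:sum}, it is a finite direct sum of AS Gorenstein algebras. We use this to show that $S$ is bijective, and then that $H$ is affine. This reverses the order of \cite{HTWZ}, where the Gorenstein property is deduced from affineness.

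Our first lemma is a weak Hopf counterpart of \cite[Lemma 1.2]{HTWZ}.

\begin{lemma}
\label{lem:test}
There is a finite-dimensional subspace $T\subseteq H$ with the following property: a $\kk$-linear endomorphism $f$ of an $H$-module is $H$-linear as soon as it commutes with $T$.
\end{lemma}

\begin{proof}
By \eqref{eq:w1}, $\ker\epsilon_t$ is a left ideal. Let $T$ be a finite-dimensional subcoalgebra containing $H_t$ and a finite generating set of this left ideal. Put $\ad(h)f=h_1fS(h_2)$, so that $\ad(gh)=\ad(g)\ad(h)$.

If $f$ commutes with $T$, then $\ad(h)f=f\epsilon_t(h)$ for $h\in T$. It follows that $\ad(\ker\epsilon_t)f=0$. As $H=H_t\oplus\ker\epsilon_t$, the formula $\ad(h)f=f\epsilon_t(h)$ holds for all $h\in H$. Now \eqref{eq:w1} and \eqref{eq:w2} give
\[
fh=f\epsilon_t(h_1)h_2=h_1fS(h_2)h_3=h1_1fS(1_2)=hf\epsilon_t(1)=hf.\qedhere
\]
\end{proof}

Recall Posner's theorem \cite[13.6.5]{MR}: inverting the nonzero central elements of a prime PI ring gives its quotient ring, which is a central simple algebra.

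\begin{lemma}
\label{lem:center}
For each prime $P$ of $H$, the center $K$ of the quotient ring $Q$ of $H/P$ is a finitely generated field extension of $\kk$.
\end{lemma}

\begin{proof}
Fix a $K$-basis of $Q$ that contains $1$. Let $K_0\subseteq K$ be a finitely generated extension of $\kk$ containing the structure constants and the coordinates of the image of $T$. Then $Q=K\otimes_{K_0}Q_0$, where $Q_0$ is the $K_0$-span of the basis. Let $\phi:K\to K_0$ be a $K_0$-linear projection. The map $f=\phi\otimes\mathrm{id}$ commutes with left multiplication by $Q_0$, so it is $H$-linear by Lemma~\ref{lem:test}. Thus $h=hf(1)=f(h)\in Q_0$ for all $h\in H/P$. The center of $H/P$ therefore lies in $K\cap Q_0=K_0$, and $K=K_0$.
\end{proof}

\begin{proposition}
\label{prop:dec}
$H$ is a finite direct sum of AS Gorenstein weak Hopf algebras of distinct dimensions. Its antipode is bijective.
\end{proposition}

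\begin{proof}
By Corollary~\ref{cor:sum}, we can write $\one=\bigoplus_n\one_n$, where $\Ext^i_H(\one_n,H)=0$ for $i\neq n$. By \eqref{eq:bidual} and Lemma~\ref{lem:embed}(1), $\one_n$ embeds in a module $C_n$ with $\projdim C_n\leq n$. As in Lemma~\ref{lem:unit}, there are orthogonal central idempotents $e_n$ with sum $1$ such that $e_nX=\one_n\ot X$ for all $X$. By construction, $e_n$ acts on $X\ot Y$ through the factor $X$. Applying this to $\Delta(1)\in H\ot H$ gives
\[
\Delta(e_n)=\Delta(1)(e_n\otimes1).
\]

Let $F$ be a finitely generated field extension of $\kk$. Then $H_F=F\otimes H$ is a noetherian PI weak Hopf algebra over $F$, with unit object $F\otimes\one$. Let $V$ be an $e_nH_F$-module of finite dimension over $F$. By the last display, $V\cong(F\otimes\one_n)\ot V$. Since $\Ext^i_{H_F}(F\otimes\one_n,H_F)=F\otimes\Ext^i_H(\one_n,H)$, it follows from \eqref{eq:adj} and Lemma~\ref{lem:proj} that $\Ext^i_{H_F}(V,H_F)=0$ for $i\neq n$.

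The same construction for $H^{op,cop}$ gives orthogonal central idempotents $f_m$ with sum $1$ and $\Delta(f_m)=\Delta(1)(1\otimes f_m)$. For a right $f_mH_F$-module $V$ of finite dimension over $F$, we have $\Ext^i(V,H_F)=0$ for $i\neq m$.

Suppose $e_nf_m\neq0$. Let $V$ be a simple factor ring of $e_nf_mH$, and let $F$ be its center. Then $\dim_FV<\infty$, and $F$ is finitely generated by Lemma~\ref{lem:center}. By Corollary~\ref{cor:sum}, applied over $F$, the ring $V$ is a factor of a single AS Gorenstein summand of $H_F$. Its grades as a left and as a right $H_F$-module are therefore finite and equal. Hence $n=m$. We conclude that $e_n=f_n$ for all $n$.

It follows that
\[
\Delta(e_n)=\Delta(1)(e_n\otimes1)=\Delta(1)(1\otimes e_n)=\Delta(1)(e_n\otimes e_n).
\]
So $e_nH$ is a subcoalgebra, and it is stable under $\epsilon_t$ and $\epsilon_s$. It is also stable under $S$, because $S(h)=S(h_1)\epsilon_t(h_2)$. Thus $H=\bigoplus_n e_nH$ as weak Hopf algebras.

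Every $e_nH$-module $X$ embeds in $C_n\ot X$. By Lemmas~\ref{lem:proj} and~\ref{lem:injdim} and symmetry, $e_nH$ has injective dimension at most $n$ on both sides. If $e_n\neq0$, then equality holds, as $\Ext^n_H(\one_n,H)\neq0$. The required vanishing of Ext is the case $F=\kk$ above, and finite-dimensionality is Proposition~\ref{prop:chi}. So each nonzero $e_nH$ is AS Gorenstein of dimension $n$. By Theorem~\ref{thm:RWZ2}, $S$ is bijective on each $e_nH$.
\end{proof}

Let $N$ be the prime radical of $H$. The last two proofs follow \cite[Lemmas 1.5(3) and 3.1]{HTWZ}. For Hopf algebras a nonzero denominator is enough in the final step. Here we need a denominator that is regular modulo $N$, in order to eliminate an idempotent of $H_t$.

\begin{lemma}
\label{lem:denom}
There is an affine subalgebra $A\subseteq H$ such that, for every finite-dimensional subspace $C\subseteq H$, some $d\in A$ is regular modulo $N$ and satisfies $dC\subseteq A$.
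\end{lemma}

\begin{proof}
Let $P_1,\dots,P_r$ be the minimal primes of $H$. The quotient ring $Q$ of $H/N$ is the product of the quotient rings of the $H/P_i$. The image of $\bigcap_{j\neq i}P_j$ in $H/P_i$ contains a nonzero central element. Together with Posner's theorem, this shows that $Q$ is obtained from $H/N$ by inverting regular central elements.

By Lemma~\ref{lem:center}, the center $Z(Q)$ is a finite product of finitely generated fields. Take its primitive idempotents and finitely many generators of each field, and write them as fractions of central elements of $H/N$. Let $Z_0$ be the algebra generated by the numerators and denominators, and let $\Sigma$ be the set of elements of $Z_0$ that are units of $Q$. Then $\Sigma^{-1}Z_0=Z(Q)$. Adjoin to $Z_0$ finitely many elements of $H/N$ that span $Q$ over $Z(Q)$. This gives an affine algebra $B\subseteq H/N$ with $\Sigma^{-1}B=Q$.

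Let $A$ be generated by lifts of the generators of $B$ and by generators $z_1,\dots,z_s$ of the left ideal $N$. The words of length $i$ in the $z_j$ lie in $A$ and generate $N^i$ as a left ideal. Let $\mathcal D$ be the multiplicatively closed set of elements of $A$ whose image lies in $\Sigma$.

Suppose that $d\in\mathcal D$ and $dC\subseteq A+N^i$, as holds for $d=1$ and $i=0$. For each $c$ in a basis of $C$, write $dc=a_c+\sum_wh_{c,w}w$, with $a_c\in A$ and $w$ running over the words of length $i$. Choose $d'\in\mathcal D$ such that all $d'h_{c,w}$ lie in $A+N$. Then $d'dC\subseteq A+N^{i+1}$. Since $N$ is nilpotent, induction finishes the proof.
\end{proof}

\begin{proposition}
\label{prop:affine}
$H$ is affine.
\end{proposition}

\begin{proof}
Take $A$ as in Lemma~\ref{lem:denom}. Enlarging it, we may assume that it is generated by a finite-dimensional subcoalgebra containing $H_t$. Then $A$ is a subcoalgebra. Let $A'$ be the affine subalgebra generated by $A$ and $S^{-1}(A)$. We show that $A'$ contains every finite-dimensional subcoalgebra $C$ of $H$, so that $A'=H$.

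Put $D=\{a\in A\mid aC\subseteq A\}$. For $a\in D$ and $c\in C$, \eqref{eq:w2} gives
\[
a_1c\otimes a_2=a_1c_1\otimes a_2c_2S(c_3)=\Delta(ac_1)(1\otimes S(c_2))\in A\otimes H.
\]
Hence $\Delta(D)\subseteq D\otimes A$. Define
\[
\theta(a)=S^{-1}(a_2)a_1=S^{-1}(\epsilon_s(a))\in H_t.
\]
Then $\theta(D)C\subseteq S^{-1}(A)A\subseteq A'$. Since $H_t$ is semisimple, $H_t\theta(D)=H_te$ for an idempotent $e$, and $eC\subseteq A'$.

Applying $S^{-1}$ to $S(a)=S(a_1)a_2S(a_3)$ gives $a=a_2\theta(a_1)$. Thus $D\subseteq H\theta(D)=He$, and $D(1-e)=0$. By Lemma~\ref{lem:denom}, $D$ contains an element that is regular modulo $N$. So the idempotent $1-e$ lies in $N$ and is zero. Therefore $C\subseteq A'$.
\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:PI}]
(1) Each indecomposable summand $A'$ is affine, noetherian and PI, so it has a nonzero finite-dimensional module. It satisfies (I) by Proposition~\ref{prop:I}, and it is AS Gorenstein by Theorem~\ref{thm:key}(iii). The remaining properties come from Lemma~\ref{lem:SZ}.

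(2) Combine Propositions~\ref{prop:dec} and~\ref{prop:affine}. The weak Hopf summands are homogeneous by Lemma~\ref{lem:SZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
In both parts, (I) is necessary by \eqref{eq:bidual}. It is sufficient by Corollary~\ref{cor:sum} in part (1), and by Theorem~\ref{thm:key}(ii) in part (2). If $H$ is a Hopf algebra and $V$ is finite-dimensional, then $\Ext^i_H(V,H)\cong\Ext^i_H(\kk,H\otimes V^*)$ by \eqref{eq:adj}. By Lemma~\ref{lem:proj}, $j(V)\geq j(\kk)$. The same holds on the right, which gives the description of $n(H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
The first statement is contained in Corollary~\ref{cor:sum}. The second follows from Proposition~\ref{prop:I} and Theorem~\ref{thm:crit}(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:QF}]
A noetherian algebra whose indecomposable summands have the properties listed in Theorem~\ref{thm:PI}(1) has a quasi-Frobenius quotient ring \cite[Lemma 4.2]{RWZ1}. If it is also PI of finite global dimension, then these summands are prime \cite[Lemma 4.3]{RWZ1}.
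\end{proof}

\section{Further questions}
\label{sec:q}

By Theorem~\ref{thm:crit}(2), the Brown--Goodearl Conjecture is equivalent to positive answers to both parts of the following question. Neither part mentions injective dimension.

\begin{question}
Let $H$ be a noetherian Hopf algebra. Is $n=n(H)$ finite? If so, does $\Ext^n(\kk,H)$, on at least one side, have a nonzero finite-dimensional submodule?
\end{question}

Outside the PI case, our method says nothing about the Auslander condition or about finite generation.

\begin{question}
Is a weak Hopf algebra that satisfies Hypothesis~\ref{hyp:ring}(a) or (b) Auslander Gorenstein? Is it affine?
\end{question}

\end{document}
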